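# Characters of almost maximal degree and the simple group of order 168

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible character of a finite group satisfies $\chi(1)^2\le |G:Z(G)|$, and Howlett and Isaacs proved that equality forces $G$ to be solvable. We prove that near-equality forces one of two things: either $G$ has a large composition factor of Lie type, or every nonabelian composition factor of $G$ is $\mathrm{PSL}_2(7)$. Conversely, every finite group whose nonabelian composition factors are all $\mathrm{PSL}_2(7)$ is a quotient, with solvable kernel, of groups in which $\chi(1)^2/|G|$ is arbitrarily close to $1$.

## 1. Introduction

All groups are finite. Let $\chi\in\mathrm{Irr}(G)$ have degree $d$ and, following Snyder [S], write $|G|=d(d+e)$. Then $\chi(1)^2/|G|=d/(d+e)$, so $\chi$ has almost the largest conceivable degree exactly when $d/e$ is large. What does this force on $G$?

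### Known results

**The order of $G$.** Snyder bounded $|G|$ in terms of $e$ when $e>1$. After improvements by Isaacs [I2], Durfee and Jensen [DJ] and Lewis [L], the sharp bound $|G|\le e^4-e^3$ was proved by Hung, Lewis and Schaeffer Fry [HLS].

**The structure of $G$.** Here the known results concern exact extremal conditions.

- If $e=1$, then $G$ has order 2 or is a 2-transitive Frobenius group [Be, S].
- If $|G|=e^4-e^3$, then $\chi$ is a *Gagola character*: some normal subgroup $N\ne1$ lies in the kernel of every other irreducible character [HLS]. Jensen and Lewis [JL] classified these groups for $e$ prime and for $e=4,9,25$.
- A group with a Gagola character is an extension of a $p$-group by a transitive linear group. It has at most one nonabelian composition factor, of type $\mathrm{PSL}_2$ [Ga].
- If $\chi(1)^2=|G:Z(G)|$, then $G$ is solvable. This is the Iwahori–Matsumoto conjecture, proved by Howlett and Isaacs [HI].

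Snyder asked whether $2d^2>|G|$ already forces $\chi$ to be a Gagola character. The group $A_4\times A_4$, with $d=9$, shows that it does not. The question behind his remains: which structural restrictions follow from largeness of the degree alone?

### New results

**Theorem A.** *There is an absolute constant $c$ with the following property. Let $s\ge2$ and $\chi\in\mathrm{Irr}(G)$, and suppose that*
$$\chi(1)^2\ge(1-s^{-c})\,|G:Z(G)|.$$
*Then either $G$ has a composition factor of Lie type of order greater than $s$, or every nonabelian composition factor of $G$ is isomorphic to $\mathrm{PSL}_2(7)$.*

The hypothesis holds whenever $d/e\ge s^c$. The first alternative is necessary, and the polynomial dependence on $s$ is best possible apart from the value of $c$. Indeed, $M_2(q)\rtimes \mathrm{GL}_2(q)$ has an irreducible character with $\chi(1)^2/|G|=(1-q^{-1})(1-q^{-2})$.

The second alternative cannot be narrowed. Call $G$ a *solvable cover* of $Q$ if $G/R\cong Q$ for some solvable normal subgroup $R$.

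**Theorem B.** *Suppose that every nonabelian composition factor of $Q$ is isomorphic to $\mathrm{PSL}_2(7)$. For every $\varepsilon>0$, there are a solvable cover $G$ of $Q$ and $\chi\in\mathrm{Irr}(G)$ with $\chi(1)^2>(1-\varepsilon)|G|$.*

Together these give a classification.

**Corollary C.** *The following are equivalent for a finite group $Q$.*

1. *Every nonabelian composition factor of $Q$ is isomorphic to $\mathrm{PSL}_2(7)$.*
2. *The ratio $d/e$ is unbounded on the nontrivial solvable covers of $Q$.*
3. *The supremum of $\chi(1)^2/|G:Z(G)|$ over solvable covers $G$ of $Q$ is $1$.*

Here (1)⇒(2) is Theorem B, (2)⇒(3) is immediate, and (3)⇒(1) is Theorem A with $s>|Q|$.

Thus every solvable group is a quotient of groups with $d/e\to\infty$, in sharp contrast with Gagola's theorem. The Howlett–Isaacs obstruction, on the other hand, persists under approximation for solvable covers of every nonabelian simple group except one.

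Theorem B is proved in Section 2, without the classification of finite simple groups. Theorem A is proved in Sections 3–5 and uses the classification. I do not determine whether a fixed simple group such as $A_5$ can occur alongside ever larger factors of Lie type as $d/e\to\infty$.

The exception comes from the transitive affine action of $\mathrm{PSL}_2(7)$ on $\mathbb F_2^3$. Its special role among *transitive* affine actions is known from Liebeck, Praeger and Saxl [LPS] and Byott [By]. The transitive case of Lemma 4.3 and the decomposition in Case 2 of Proposition 4.4 follow their ideas. Byott's related solvability conjecture for skew braces has recently been disproved (see [Da]); that result is not used here.

### Conventions

The *density* of an orbit $\Omega\subseteq X$ is $|\Omega|/|X|$. An affine action on a vector space $V$ is written $h\cdot x=hx+c_h$, where $x\mapsto hx$ is the linear part and $h\mapsto c_h$ is a 1-cocycle. The action has a fixed point if and only if the class of this cocycle in $H^1(H,V)$ is zero. All modules are finite-dimensional.

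## 2. The construction

Fix a group $Q$. A *model* is a triple $(H,V,v)$, where $H$ is a solvable cover of $Q$ acting affinely on an $\mathbb F_p$-space $V$, and $v\in V$. Its *characteristic* is $p$, its *stabilizer* is $H_v$, and its *density* is that of the orbit of $v$.

We start from the model $(Q,0,0)$ and remove the composition factors of the stabilizer one at a time, losing arbitrarily little density.

**Lemma 2.1 (change of characteristic).** *Let $(H,V,v)$ have characteristic $\ell$ and density $\delta$. Let $q\equiv1\pmod\ell$ be a prime power. There is a model with a linear action on $\mathbb F_q^{|V|}$, with stabilizer isomorphic to $H_v$, and with density $\delta(1-1/q)^{|V|}$.*

*Proof.* Let $T=(\mathbb F_q^\times)^V$, with $H$ permuting coordinates through its linear action on $V$. Fix an epimorphism $\log:\mathbb F_q^\times\to\mathbb F_\ell$. Then
$$\pi:T\to V,\qquad \pi(t)=\sum_{a\in V}\log(t_a)\,a$$
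is an epimorphism, equivariant for the linear action. By the cocycle identity,
$$H'=\{th\in T\rtimes H:\pi(t)=c_h\}$$
is a subgroup. It maps onto $H$ with abelian kernel $\ker\pi$.

The group $H'$ acts monomially on $\mathbb F_q^V$ and preserves the subset $T$. For $x\in T$ we have $\pi(th\,x)=h\cdot\pi(x)$, and $\ker\pi$ is regular on each fibre of $\pi$. So $\pi^{-1}(H\cdot v)$ is a single orbit, with the stated stabilizer and density. ∎

The next lemma lets us use module maps that are equivariant only for the stabilizer. Such a map spreads over the orbit as a polynomial family, and a variant of Higman's linearization trick makes that family affine.

**Lemma 2.2 (linearization).** *Let $(H,V,v)$ have characteristic $p$, stabilizer $\Delta$ and density $\delta$. Suppose we are given*

- *an affine action of $H$ on an $\mathbb F_p$-space $B$;*
- *a free $\mathbb F_pH$-module $F$ and an $\mathbb F_p\Delta$-homomorphism $f:F\to B$;*
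- *a point $w\in B/f(F)$ whose orbit under the affine action of $\Delta$ has density $\delta'$.*

*Then there are an $\mathbb F_pH$-module $U$, an $H$-homomorphism $U\to F$, and a model $(U\rtimes H,V',v')$ of characteristic $p$ and density $\delta\delta'$. Its stabilizer $\Delta'$ has image $\Delta_w$ in $H$, and $\Delta'\cap U$ maps isomorphically onto $\ker f$.*

*Proof.* Let $A$ be the space of affine functions $V\to\mathbb F_p$, with $(ha)(x)=a(h^{-1}\cdot x)$. Put
$$T=\bigoplus_{j=0}^nA^{\otimes j},\qquad T_+=\bigoplus_{j=1}^nA^{\otimes j}.$$
For $x\in V$, define $\mathrm{ev}_x:T\to\mathbb F_p$ by $a_1\otimes\dots\otimes a_j\mapsto\prod a_i(x)$. Every function on $V$ is polynomial. So for large $n$ there is $\tau\in T$ with $\mathrm{ev}_v(\tau)=1$ and $\mathrm{ev}_x(\tau)=0$ for all $x\ne v$.

Define $\partial_x:T_+\to T$ by $\partial_x(t\otimes a)=t\otimes a-a(x)t$. This map depends affinely on $x$ and satisfies $h\partial_x=\partial_{h\cdot x}h$. It is injective because it preserves leading terms, and $\mathrm{ev}_x\partial_x=0$. Counting dimensions gives an exact sequence
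$$0\to T_+\xrightarrow{\ \partial_x\ }T\xrightarrow{\ \mathrm{ev}_x\ }\mathbb F_p\to0.\tag{1}$$

Since $F$ is free over $\mathbb F_p\Delta$, we can write $f=\sum_{g\in\Delta}gf_0g^{-1}$ with $f_0:F\to B$ linear. The map
$$\phi:F\to B\otimes T,\qquad \phi(y)=\sum_{h\in H}hf_0(h^{-1}y)\otimes h\tau$$
is an $H$-homomorphism, and $(1\otimes\mathrm{ev}_v)\phi=f$.

Put $U=F\oplus(B\otimes T_+)$ and $C=B\otimes T$, and let
$$\Phi_x=\phi+(1\otimes\partial_x):U\to C.$$
If $(b_h)$ is the cocycle of the action on $B$, let $H$ act on $C$ by $h\cdot z=hz+b_h\otimes1$. On $V'=V\times C$, let $H$ act diagonally and let $u\in U$ act by
$$(x,z)\longmapsto(x,\ z+\Phi_x(u)).$$
These maps are affine. Since $h\Phi_x=\Phi_{h\cdot x}h$, they define an action of $U\rtimes H$.

The fibre over $v$ has stabilizer $U\rtimes\Delta$. By (1), the map $1\otimes\mathrm{ev}_v$ identifies its set of $U$-orbits, $C/\Phi_v(U)$, with the affine $\Delta$-space $B/f(F)$. Also by (1), the projection $U\to F$ maps $\ker\Phi_v$ isomorphically onto $\ker f$. Take $v'=(v,z)$, where $z$ maps to $w$. ∎

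**Lemma 2.3.** *Let $(H,V,v)$ have characteristic $p$, stabilizer $\Delta$ and density $\delta$. Suppose $\Delta$ acts affinely and transitively on an $\mathbb F_p$-space $W$, and let $w\in W$. Then there is a model of density $\delta$ whose stabilizer has a normal $p$-subgroup with quotient $\Delta_w$.*

*Proof.* Let $B$ be the affine space of functions $b:H\to W$ satisfying $b(gh)=g\cdot b(h)$ for $g\in\Delta$ and $h\in H$. The group $H$ acts on it by right translation. Choose an origin in $B$.

The map $b\mapsto b(1)$ is a surjective affine $\Delta$-map to $W$. The kernel of its linear part is the image of some $\Delta$-homomorphism $f$ from a free $\mathbb F_pH$-module. Apply Lemma 2.2. ∎

Lemma 2.3 adds new abelian factors to the stabilizer. To make the process terminate, we must remove abelian factors without creating any.

**Lemma 2.4.** *Let a model have stabilizer $\Delta$ and density $\delta$, and let $\Delta_0\trianglelefteq\Delta$ have prime index $r$. There are models with stabilizer isomorphic to $\Delta_0$ and density arbitrarily close to $\delta$.*

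*Proof.* Let the model have characteristic $\ell$. By Dirichlet's theorem, there are arbitrarily large primes $p>|\Delta|$ with
$$p\equiv1\pmod\ell,\qquad p\equiv1+r\pmod{r^2}.$$
By Lemma 2.1, at an arbitrarily small cost in density we may assume that the model $(H,V,v)$ has characteristic $p$.

Write $\mathbb F_p^\times=C_r\times Y$, and replace $H$ by $H\times Y$, with $Y$ acting trivially on $V$. After renaming, the stabilizer $\Delta$ is a $p'$-group with an epimorphism $\lambda:\Delta\to\mathbb F_p^\times$ whose kernel is $\Delta_0$.

*Step 1: obtain the stabilizer $C_p\times\Delta_0$.* Let $B=F=\mathbb F_pH$, with the left regular action, and put
$$y=\sum_{g\in\Delta}\lambda(g)^{-1}g.$$
Then $gy=\lambda(g)y$ for $g\in\Delta$. By Maschke's theorem, there is a $\Delta$-equivariant projection $f:F\to B$ with kernel $\mathbb F_py$. The nonzero points of $B/f(F)$ form one $\Delta$-orbit, with density $1-1/p$ and stabilizer $\Delta_0$.

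Lemma 2.2 gives a model with group $H_1=U\rtimes H$. Its stabilizer $\Delta_1$ has a normal subgroup $\langle u\rangle\le U$ of order $p$ with quotient $\Delta_0$, where $u$ maps to $y$. Since $\Delta_0$ fixes $y$, this subgroup is central. By Schur–Zassenhaus,
$$\Delta_1\cong\langle u\rangle\times\Delta_0.$$
An element of $H$ fixing $u$ fixes $y$, and so lies in $\Delta$. Hence $p\nmid|C_H(u)|$.

*Step 2: find a class of odd degree that is nonzero on $\langle u\rangle$.* The indicator function of $u$ on $U$ is a polynomial without constant term. The sum of its values at $hu$, for $h\in H$, is $|C_H(u)|\ne0$ in $\mathbb F_p$. So there are $m\ge0$ and $\xi_0,\dots,\xi_m\in U^*=H^1(U,\mathbb F_p)$ with
$$\gamma:=\sum_{h\in H}\prod_{i=0}^m\xi_i(hu)\ne0.$$
Let $\beta$ be the Bockstein homomorphism, and put
$$\zeta=\mathrm{cor}_U^{H_1}(\xi_0\cup\beta\xi_1\cup\dots\cup\beta\xi_m)\in H^{2m+1}(H_1,\mathbb F_p).$$
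Let $a\in H^1(\langle u\rangle,\mathbb F_p)$ satisfy $a(u)=1$. By Mackey's formula for the normal subgroup $U$, the restriction of $\zeta$ to $\langle u\rangle$ is $\gamma\,a(\beta a)^m\neq0$. In particular $\zeta$ is nonzero on $\Delta_1$.

*Step 3: remove $\langle u\rangle$.* Choose an exact sequence of $\mathbb F_pH_1$-modules
$$0\to\mathbb F_p\to I_0\to\dots\to I_{2m-1}\to E\to0$$
with each $I_j$ free. (If $m=0$, take $E=\mathbb F_p$.) By dimension shifting, $\zeta$ corresponds to a class $\zeta'\in H^1(H_1,E)$ that is nonzero on $\Delta_1$.

The $\Delta_1$-module $P=\mathbb F_p\langle u\rangle$, with $\Delta_0$ acting trivially, is injective. There is an exact sequence
$$0\to\mathbb F_p\to P\to\dots\to P\to\mathbb F_p\to0$$
with $2m$ copies of $P$. Write $I_{\rm even}$ and $I_{\rm odd}$ for the sums of the $I_j$ with $j$ even and odd. Schanuel's lemma gives
$$E\oplus I_{\rm even}\oplus P^m\cong\mathbb F_p\oplus I_{\rm odd}\oplus P^m$$
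over $\Delta_1$, and Krull–Schmidt allows us to cancel $P^m$.

Apply Lemma 2.2 to the model of Step 1. Take $B=E\oplus I_{\rm even}$, with the affine action defined by $\zeta'$. Take $F=I_{\rm odd}$, and let $f$ be its inclusion as a $\Delta_1$-summand of $B$.

Then $B/f(F)$ is the trivial module $\mathbb F_p$. As $F$ is free, $H^1(\Delta_1,B)\to H^1(\Delta_1,\mathbb F_p)$ is an isomorphism. So $\Delta_1$ acts on $B/f(F)$ by translations through a nonzero homomorphism. This action is transitive, with stabilizer $\Delta_0$. Since $\ker f=0$, the new model has stabilizer isomorphic to $\Delta_0$, and this step loses no density. ∎

**Proof of Theorem B.** Start with $(Q,0,0)$, of density $1$. Suppose we have a model of density greater than $1-\varepsilon$ whose stabilizer $\Delta\ne1$ has no nonabelian composition factor other than $\mathrm{PSL}_2(7)$.

If $\Delta$ has a quotient of prime order, apply Lemma 2.4.

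Otherwise $\Delta$ maps onto $\mathrm{PSL}_2(7)$. This group acts affinely and transitively on $\mathbb F_2^3$, with solvable stabilizers of order 21 (explicit matrices are in [By, §4]). If necessary, pass to characteristic 2 by Lemma 2.1, using a large power of 2. Then apply Lemma 2.3.

In both cases we can keep the density above $1-\varepsilon$, and no new nonabelian composition factor appears. The pair
$$(\text{number of nonabelian composition factors of }\Delta,\ |\Delta|)$$
decreases lexicographically. So we eventually reach a model $(H,V,v)$ with trivial stabilizer and density greater than $1-\varepsilon$. By Lemma 2.1, we may take its action to be linear.

Let $\widehat V$ be the character group of $V$, and put $G=\widehat V\rtimes H$. This is a solvable cover of $Q$. The vector $v$ defines a linear character of $\widehat V$ with inertia group $\widehat V$. It induces to an irreducible character $\chi$ of degree $|H|$, and
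$$\chi(1)^2/|G|=|H|/|V|>1-\varepsilon.\qquad∎$$

## 3. Preliminaries for Theorem A

All implied constants are absolute. Besides the classification and standard data on simple groups [KL, Chapter 5], we use the following results.

- **(F1)** Every finite simple group $L$ is 2-generated. Hence $|\mathrm{Aut}\,L|\le|L|^2$.
- **(F2)** [Gu] If a nonabelian simple group $L$ has a subgroup of prime-power index $p^a>1$, then $(L,p^a)$ is $(A_n,n)$, $(\mathrm{PSL}_n(q),\frac{q^n-1}{q-1})$, $(\mathrm{PSL}_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ or $(\mathrm{PSU}_4(2),27)$. Except for $(\mathrm{PSL}_2(7),8)$, the number $p^a$ is the minimal faithful permutation degree of $L$.
- **(F3)** [J, W] For all sufficiently large $n$ and all $p$, a nontrivial irreducible $\overline{\mathbb F}_p$-module of dimension at most $n^{3/2}$ for $A_n$ or its double cover is the fully deleted permutation module. We write $D$ for its form over $\mathbb F_p$: the sum-zero vectors of $\mathbb F_p^n$ modulo the constant sum-zero vectors.
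- **(F4)** [M] A primitive subgroup of $S_n$ not containing $A_n$ has order less than $50n^{\sqrt n}$. By induction through orbits and blocks, the same bound holds for every nonabelian, nonalternating composition factor of any subgroup of $S_n$.
- **(F5)** [DM, Theorem 5.2A] For large $n$, a subgroup of $A_n$ of index less than $\binom n{\lfloor n/4\rfloor}$ lies between the pointwise and setwise stabilizers of a set of size less than $n/4$.
- **(F6)** [NR] Let $N\trianglelefteq K$, and let $\theta\in\mathrm{Irr}(N)$ be $K$-invariant. If all members of $\mathrm{Irr}(K|\theta)$ are conjugate under automorphisms of $K$ stabilizing $N$, then $K/N$ is solvable.

**Lemma 3.1.** *Let $H$ act on a product $Y_1\times\dots\times Y_k$ of finite probability spaces, permuting the factors transitively by measure-preserving bijections. Let $H_i$ be the stabilizer of the $i$th factor. An orbit $\Omega$ of measure greater than $1/2$ lies in an $H$-invariant product $O_1\times\dots\times O_k$, where $O_i$ is an $H_i$-orbit. Each $O_i$ has measure at least that of $\Omega$.*

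*Proof.* Let $O_1$ be the $H_1$-orbit of the first coordinate of a point of $\Omega$, and let the $O_i$ be its translates. The number of $i$ with $y_i\in O_i$ is an $H$-invariant binomial random variable. It has a constant value $j\ge1$ on $\Omega$.

If $j<k$, the binomial probabilities satisfy $P_j^2\le4P_{j-1}P_{j+1}$. Then $P_j\le P_{j-1}+P_{j+1}$, so $P_j\le1/2$, a contradiction. ∎

**Lemma 3.2.** *If a real random variable $X$ has mean $0$, variance $\sigma^2>0$ and $\mathbb EX^4\le C\sigma^4$, then no value of $X$ has probability greater than $1-1/(C+3)$.*

*Proof.* Let $Y=X-X'$, with $X'$ an independent copy. By Cauchy–Schwarz,
$$\Pr(Y\ne0)\ge(\mathbb EY^2)^2/\mathbb EY^4\ge2/(C+3).$$
A value of probability $1-\eta$ gives $\Pr(Y\ne0)\le2\eta$. ∎

**Lemma 3.3.** *Let $n\ge9$, let $M$ be an abelian group with $2\le|M|\le n^2$, and let $a\in M$. Choose $x\in M^n$ uniformly subject to $\sum x_i=a$. No value of*
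$$\kappa(x)=\#\{i<j:x_i=x_j\}$$
*has probability greater than $1-\eta_0$, where $\eta_0>0$ is absolute.*

*Proof.* Any eight coordinates are independent and uniform. Put $Y_{ij}=1_{x_i=x_j}-1/|M|$. These variables are pairwise independent, so $\kappa$ has variance $\sigma^2\asymp n^2/|M|$, and $n^2/|M|\ge1$.

A product of four of the $Y_{ij}$ has mean zero if some index occurs only once. There remain $O(n^2)$ products with four equal factors, each of mean $O(|M|^{-1})$, and $O(n^4)$ others, each of mean $O(|M|^{-2})$. The fourth central moment is therefore $O(\sigma^4)$. Apply Lemma 3.2. ∎

**Lemma 3.4.** *There is an absolute constant $c_1\ge1$ with the following property. Let $H\le\mathrm{GL}(W)$ be a nonsolvable primitive irreducible group over $\mathbb F_p$, with $|H|\ge|W|/2$. Suppose $t\ge60$ and $|L/Z(L)|\le t$ for every component $L$ of $H$. Then $|W|\le t^{c_1}$.*

*Proof.* Let $F\subseteq\mathrm{End}(W)$ be maximal among subfields normalized by $H$. Write $|F|=q=p^f$ and $|W|=q^n$. Replacing $H$ by $HF^\times$ does not change its components, so assume $F^\times\le H$. Put $H_0=C_H(F)$. Then $H/H_0$ is cyclic of order at most $f$, and $n\ge2$.

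Suppose $F^\times\le N\le H_0$ and $N\trianglelefteq H$. By primitivity $N$ acts homogeneously, so it spans a simple algebra. The centre of this algebra is $F$, by maximality. In particular $Z(N)=F^\times$, and every abelian normal subgroup of $H$ inside $H_0$ lies in $F^\times$.

Now let $N$ be the Fitting subgroup of $H_0$. If it had class $j\ge3$, then $\gamma_{j-1}(N)$ would be abelian and noncentral. So $N/F^\times$ is abelian. Coset representatives for $F^\times$ in $N$ afford distinct characters of $N$ under conjugation, and hence are linearly independent over $F$. Thus $N$ spans $M_m(F)$, where $|N:F^\times|=m^2$.

Let $L_1,\dots,L_k$ be the components. Apply the second paragraph to the generalized Fitting subgroup $NL_1\cdots L_k$ of $H_0$. The $F$-span of each $L_i$ is semisimple with centre $F$, so it is $M_{n_i}(F)$ for some $n_i$. Order the components so that $n_1\ge\dots\ge n_k\ge2$. These algebras commute, and therefore
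$$mn_1\cdots n_k\le n.$$
In particular $k\le\log_2n$, and $n_i\le n^{1/3}$ for $i\ge3$.

The group $H_0/F^\times$ acts faithfully on $NL_1\cdots L_k$. It induces at most $m^2(m^2)^{2\log_2m}$ automorphisms on $N$. Let $a_i$ be the number of automorphisms of $L_i$ induced by $N_{H_0}(L_i)$. By (F1) and Skolem–Noether, $a_i\le\min(t^2,q^{n_i^2})$. Allowing $k!$ for permutations of the components, we obtain
$$q^n\le2|H|\le fq\,2^{O(\log^2n)}\prod_i a_i.\tag{2}$$

Now $\prod a_i\le t^4q^{n^{2/3}\log_2n}$. For $n$ above an absolute bound, (2) gives $q^{n/2}\le t^4$.

For the remaining $n$, the number $k$ is bounded. Since $f\le2q^{1/2}$, (2) gives $q^{n/4}\le q^{n-3/2}=O(t^{2k})$. Both cases give the required bound. ∎

## 4. Dense orbits

In this section and the next, $s\ge s_0$, where $s_0$ is a sufficiently large absolute constant exceeding the orders of the sporadic groups. Put $\varepsilon=s^{-c_1-3}$.

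An orbit is *dense* if its density, or its measure in a given probability space, is at least $1-\varepsilon$. A group is *restricted* if each of its nonabelian composition factors is alternating or has order at most $s$.

Let $\mathcal S(H)$ be the multiset of nonabelian composition factors of $H$ other than $\mathrm{PSL}_2(7)$. Whether $H$ is restricted depends only on $\mathcal S(H)$.

**Lemma 4.1.** *Let $H$ be restricted and $K\le H$. If $K$ has a nonabelian, nonalternating composition factor $L$ with $|L|>s$, then $|H:K|>|L|^{c_1}$.*

*Proof.* Intersect $K$ with a composition series of $H$. This shows that $L$ is a composition factor of a subgroup $K_0$ of some composition factor of $H$, and that $K_0$ has index at most $|H:K|$ in that factor. Since $|L|>s$, the factor is $A_n$ with $n$ large.

Suppose $|A_n:K_0|\le|L|^{c_1}$. By (F4) and (F5), $A_{n-j}\le K_0\le S_{n-j}\times S_j$ for some $j<n/4$. Then $L$ is a composition factor of a subgroup of $S_j$, so $j$ is large too. By (F4) again,
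$$|A_n:K_0|\ge\binom nj\ge4^j>(50j^{\sqrt j})^{c_1}>|L|^{c_1},$$
a contradiction. ∎

**Lemma 4.2.** *Let $H$ be restricted. Suppose $K\le H$ induces a primitive irreducible linear group $\overline K$ on an $\mathbb F_p$-space $W$. If $\overline K$ has a dense orbit and $|H:K|\le|W|$, then $\overline K$ is solvable.*

*Proof.* Suppose not. The dense orbit misses $0$, so $|W|\ge1/\varepsilon>s^{c_1}$. By Lemma 3.4, $\overline K$ has a component $L$ with
$$|L/Z(L)|>s,\qquad |W|\le|L/Z(L)|^{c_1}.$$
By Lemma 4.1, $L/Z(L)\cong A_n$ with $n$ large. Hence $\dim W\le c_1n\log_2n$.

The product of the components acts homogeneously on $W$. Its irreducible constituents over $\overline{\mathbb F}_p$ are therefore faithful, and each is a tensor product of nontrivial modules for the components. By (F3), the factor for $L$ is $D$, and $L\cong A_n$. A second conjugate of $L$ would force $\dim W\ge(n-2)^2$. So $L\trianglelefteq\overline K$, and
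$$W=D\otimes M,\qquad \overline K\le S_n\times\mathrm{GL}(M),\qquad \dim M=O(\log n).$$
From $|M|^{n-2}\le|W|\le2\,n!\,|M|^{\dim M}$, we obtain $|M|\le n^2$.

The space $W$ consists of the sum-zero tuples in $M^n$ modulo the constant ones. The function $\kappa$ is well defined on $W$ and is $\overline K$-invariant. It is constant on the dense orbit, contrary to Lemma 3.3. ∎

**Lemma 4.3.** *Let $A$ be a restricted almost simple group with socle $L$. Suppose $A$ acts on an affine space $X$ over $\mathbb F_p$, whose translation module $W$ is faithful and irreducible. If $L$ has no fixed point and $A$ has a dense orbit, then $L\cong\mathrm{PSL}_2(7)$, $|X|=8$, and $L$ is transitive.*

*Proof.* **Suppose first that $|L|>s$.** Then $L=A_n$ with $n$ large, and $|W|\le2\,n!$. By (F3), $W|_L$ is a sum of copies of $D$. As $D$ extends to $A$ and $|A:L|\le2$, there is just one copy.

Let $P=\mathbb F_p^n$ be the permutation module. Shapiro's lemma gives $H^1(L,P)=0$. Since $H^1(L,D)\ne0$, the module $D$ is not a summand of $P$, so $p\mid n$.

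The restriction map $H^2(A_n,\mathbb F_p)\to H^2(A_{n-1},\mathbb F_p)$ is injective. Indeed, its domain is zero for odd $p$, and the double cover does not split over $A_{n-1}$. Hence $H^1(L,P/\langle\mathbf1\rangle)=0$. The sequence
$$0\to D\to P/\langle\mathbf1\rangle\to\mathbb F_p\to0$$
now shows that, as an affine $L$-space,
$$X\cong\{x\in\mathbb F_p^n:\textstyle\sum x_i=a\}/\langle\mathbf1\rangle$$
for some $a\ne0$.

An affine transformation commuting with $L$ has scalar linear part. If the scalar were not $1$, its unique fixed point would be fixed by $L$. So it is a translation by an element of $W^L=0$. It follows that $A$ lies in the natural copy of $S_n$ acting on $X$. Then $\kappa$ is $A$-invariant, contrary to Lemma 3.3.

**Thus $|L|\le s$.** Now $|X|\le2|A|\le2s^2<1/\varepsilon$, so $A$ is transitive. The $L$-orbits have a common size $p^a>1$, and $|W|$ divides $p^a|A:L|$.

Suppose $(L,p^a)\ne(\mathrm{PSL}_2(7),8)$. Since $L$ acts faithfully on the nonzero vectors of $W$, (F2) gives $|W|>p^a$. Hence $p$ divides $|\mathrm{Out}\,L|$.

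Consider the case $L=\mathrm{PSL}_n(r^f)$ of (F2), with $r$ prime. A primitive prime divisor of $r^{nf}-1$ would have to be $p$. It would exceed $nf\ge 2$, whereas $|\mathrm{Out}\,L|$ divides $2nf$. So there is no such divisor. By Zsigmondy's theorem and (F2), only three cases remain. In each, $|A:L|=p$ and $|W|=p^{a+1}$.

- $A=S_{2^a}$, with $a\ge3$ and $p=2$. This is impossible because $(2^a)!>|\mathrm{GL}_{a+1}(2)|$.
- $L=\mathrm{PSL}_2(8)$ and $p^a=9$. This is impossible because $7\nmid|\mathrm{GL}_3(3)|$.
- $L=\mathrm{PSL}_2(r)$, with $r=2^a-1>7$ prime and $p=2$. An element of order $r$ is conjugate to $(r-1)/2$ of its powers. So $\dim W\ge2^{a-1}-1>a+1$, again a contradiction.

Therefore $L=\mathrm{PSL}_2(7)$, $p^a=8$ and $|W|\le16$. The module $W|_L$ is a sum of nontrivial irreducible $\mathbb F_2L$-modules, and these have dimension 3 or 8. So $|W|=8$, and $L$ is transitive. ∎

The following is the main step towards Theorem A. It is stated for more than affine actions so that the induction closes.

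**Proposition 4.4.** *Let a restricted group $H$ act on a set $X$, normalizing a transitive solvable subgroup $R\le\mathrm{Sym}(X)$. If $x$ lies in a dense $H$-orbit, then $\mathcal S(H_x)=\mathcal S(H)$.*

*Proof.* We use induction on $|X|$. We may assume that $|X|>1$ and that $H$ is faithful.

Suppose $RH$ is imprimitive, and let $Y$ be a nontrivial block containing $x$. The density of the orbit of $x$ is the product of two densities: that of the $H$-orbit of $Y$ among the blocks, and that of the $H_Y$-orbit of $x$ in $Y$. Both orbits are therefore dense. The groups induced by $R$ on the blocks and by $R_Y$ on $Y$ are transitive and solvable. Two applications of induction give
$$\mathcal S(H)=\mathcal S(H_Y)=\mathcal S(H_x).$$

So assume $RH$ is primitive. A minimal normal subgroup $V$ of $RH$ inside $R$ is elementary abelian and regular. Replacing $R$ by $V$ and repeating the argument, we may assume that $VH$ is primitive. Thus $X$ is an affine space whose translation module $V$ is irreducible over some $\mathbb F_p$.

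If $V\le H$, then $H=V\rtimes H_x$ and we are done. Otherwise $H\cap V=1$, and $H$ is faithful on $V$.

**Case 1: $H$ has a fixed point.** Identify $X$ with $V$, with $H$ acting linearly. Choose a decomposition $V=W_1\oplus\dots\oplus W_k$ permuted transitively by $H$, with $\dim W_1$ minimal. The stabilizer $H_i$ of $W_i$ is primitive and irreducible on $W_i$.

By Lemma 3.1, the orbit of $x$ lies in $X'=O_1\times\dots\times O_k$, where $O_i$ is a dense $H_i$-orbit. As $0\notin O_i$, we have $|X'|<|X|$ and $(1-1/|W_1|)^k>1/2$. So $|H:H_i|=k\le|W_i|$.

By Lemma 4.2, $H_i$ induces a solvable group $R_i$ on $O_i$. Thus $H$ normalizes the transitive solvable group $R_1\times\dots\times R_k$ on $X'$. The orbit of $x$ is dense in $X'$, and induction applies.

**Case 2: $H$ has no fixed point.** A nontrivial normal subgroup $N$ has $V^N=0$, and so has at most one fixed point on $X$. Such a point would be fixed by $H$. Thus $N$ has no fixed point, and $H^1(N,V)\ne0$. In particular $N$ is neither a $p$-group nor a $p'$-group. So a minimal normal subgroup has the form $N=L_1\times\dots\times L_k$, with the $L_i$ nonabelian simple.

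We use the following observation twice.

$(*)$ *If $A\times B$ acts on a module $W$, with $W^A=0$ and no trivial $B$-composition factor, then $H^1(A\times B,W)=0$.*

Indeed, this group embeds in $H^1(A,W)^B$. As a $B$-module, $H^1(A,W)$ is a subquotient of a sum of copies of $W$, so it has no nonzero fixed vector.

Some irreducible $N$-summand of $V$ has nonzero first cohomology. By $(*)$, exactly one $L_i$ acts nontrivially on it. By Clifford's theorem, the same is true of every irreducible summand. Hence $V=\bigoplus W_i$, where $W_i=[V,L_i]$. Correspondingly,
$$X=\prod_i X_i,\qquad X_i=X\Big/\sum_{j\ne i}W_j.$$
The group $H_i=N_H(L_i)$ is irreducible on $W_i$. By Lemma 3.1, it has a dense orbit on $X_i$.

For $j\ne i$, the perfect group $L_j$ acts on $X_i$ by translations, and hence trivially. Since $N$ has no fixed point and the $L_i$ are conjugate, $L_i$ has no fixed point on $X_i$.

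Let $C=C_H(L_i)\trianglelefteq H_i$. If $C$ acted nontrivially on $W_i$, then $(*)$ would give $L_i\times C$ a fixed point on $X_i$. So $C$ acts on $X_i$ by translations commuting with $L_i$, and hence trivially.

Lemma 4.3 now applies to $H_i/C$. It shows that $L_i\cong\mathrm{PSL}_2(7)$ is transitive on the eight points of $X_i$. Therefore $N$ is transitive on $X$, and $N_x$ is solvable. Since $H=NH_x$,
$$\mathcal S(H_x)=\mathcal S(H/N)=\mathcal S(H).\qquad∎$$

## 5. Proof of Theorem A

We prove a relative version. Let $N\trianglelefteq G$, and let $\theta\in\mathrm{Irr}(N)$ be $G$-invariant. Then
$$\mu(\chi|\theta)=\frac{\chi(1)^2}{\theta(1)^2\,|G:N|}$$
is a probability measure on $\mathrm{Irr}(G|\theta)$.

**Theorem 5.1.** *If $G/N$ is restricted and $\mu(\chi|\theta)\ge1-\varepsilon$ for some $\chi\in\mathrm{Irr}(G|\theta)$, then $\mathcal S(G/N)$ is empty.*

*Proof.* We use induction on $|G:N|$, the case $G=N$ being trivial. By passing to an isomorphic character triple [I1, Theorem 11.28], assume that $N$ is central.

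Let $K/N$ be a minimal normal subgroup of $G/N$, and choose $\varphi\in\mathrm{Irr}(K)$ under $\chi$. Let $T$ be its inertia group, and let $\psi\in\mathrm{Irr}(T|\varphi)$ be the Clifford correspondent of $\chi$. Since $\chi(1)=|G:T|\psi(1)$,
$$\mu(\chi|\theta)=\bigl(|G:T|\,\mu(\varphi|\theta)\bigr)\cdot\mu(\psi|\varphi).$$
Both factors are at most $1$. So the $G$-orbit of $\varphi$ is dense in $\mathrm{Irr}(K|\theta)$, and $\mu(\psi|\varphi)\ge1-\varepsilon$.

**Suppose $K/N$ is abelian.** The group $\mathrm{Irr}(K/N)$ acts transitively on $\mathrm{Irr}(K|\theta)$ by multiplication. In particular the measure is uniform. This action is normalized by $G/N$, so Proposition 4.4 gives
$$\mathcal S(G/N)=\mathcal S(T/N)=\mathcal S(T/K).$$
Thus $T/K$ is restricted. Induction, applied to $(T,K,\varphi)$, shows that this multiset is empty.

**Suppose $K/N$ is nonabelian.** We derive a contradiction. Let $K_1,\dots,K_k$ be the preimages of its simple factors, and put $L=K_1/N$. Then $K$ is the central product of the $K_i$, and
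$$\mathrm{Irr}(K|\theta)=\prod_i\mathrm{Irr}(K_i|\theta)$$
as probability spaces. By Lemma 3.1, $N_G(K_1)$ has a dense orbit on $\mathrm{Irr}(K_1|\theta)$.

If $|L|\le s$, every point has measure at least $1/s>\varepsilon$. The dense orbit is then the whole set, contrary to (F6).

So $L=A_n$ with $n$ large, and $K_1'$ is $A_n$ or its double cover. Each 3-cycle has a unique lift of order 3 in $K_1'$. Let $\mathcal C$ be the set of these lifts. It is invariant under inversion and under $N_G(K_1)$.

The sum of $\mathcal C$ therefore acts on each $\alpha\in\mathrm{Irr}(K_1|\theta)$ by a real scalar $X(\alpha)$, and $X$ is constant on the dense orbit. Evaluating the induced character $\theta^{K_1}$ on powers of this sum gives
$$\mathbb EX^j=\sum_{\substack{g_1,\dots,g_j\in\mathcal C\\ g_1\cdots g_j\in N}}\theta(g_1\cdots g_j).$$
Hence $\mathbb EX=0$ and $\mathbb EX^2=|\mathcal C|\asymp n^3$.

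If four 3-cycles have product $1$, then every point moved by one of them is moved by at least two. They therefore involve at most six points. So $\mathbb EX^4=O(n^6)$, and Lemma 3.2 contradicts the existence of a dense orbit. ∎

**Proof of Theorem A.** Put $c=(c_1+3)\log_2s_0$. Given $s\ge2$, let $s'=s^{\log_2s_0}$. Then $s'\ge\max(s,s_0)$ and $(s')^{-c_1-3}=s^{-c}$.

Suppose $G$ has no composition factor of Lie type of order greater than $s$. By the classification, $G$ is restricted with respect to $s'$. Apply Theorem 5.1 with parameter $s'$, with $N=Z(G)$, and with $\theta$ the linear character under $\chi$. It shows that every nonabelian composition factor of $G$ is $\mathrm{PSL}_2(7)$. ∎

## References

[Be] Y. Berkovich, Groups with few characters of small degrees, *Israel J. Math.* 110 (1999).

[By] N. P. Byott, On insoluble transitive subgroups in the holomorph of a finite soluble group, arXiv:2205.13464.

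[Da] M. Damele, Determinant characters and multiplicative solubility of finite skew braces, arXiv:2610.28420.

[DJ] C. Durfee and S. Jensen, A bound on the order of a group having a large character degree, *J. Algebra* 338 (2011).

[DM] J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.

[Ga] S. M. Gagola, Jr., Characters vanishing on all but two conjugacy classes, *Pacific J. Math.* 109 (1983).

[Gu] R. M. Guralnick, Subgroups of prime power index in a simple group, *J. Algebra* 81 (1983).

[HI] R. B. Howlett and I. M. Isaacs, On groups of central type, *Math. Z.* 179 (1982).

[HLS] N. N. Hung, M. L. Lewis and A. A. Schaeffer Fry, Finite groups with an irreducible character of large degree, *Manuscripta Math.* 149 (2016).

[I1] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[I2] I. M. Isaacs, Bounding the order of a group with a large character degree, *J. Algebra* 348 (2011).

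[J] G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, *Math. Proc. Cambridge Philos. Soc.* 94 (1983).

[JL] S. Jensen and M. L. Lewis, Groups having a character of maximal degree, arXiv:2511.13902.

[KL] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[L] M. L. Lewis, Bounding group orders by large character degrees: a question of Snyder, *J. Group Theory* 17 (2014).

[LPS] M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, *J. Algebra* 234 (2000).

[M] A. Maróti, On the orders of primitive groups, *J. Algebra* 258 (2002).

[NR] G. Navarro and N. Rizo, Certain irreducible characters over a normal subgroup, arXiv:1609.00262.

[S] N. Snyder, Groups with a character of large degree, *Proc. Amer. Math. Soc.* 136 (2008).

[W] A. Wagner, An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field, *Arch. Math.* 29 (1977).
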